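\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\begin{document}
\title{On twisted and braided quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum groups whose coproduct is multiplicative relative to a twisting
operator are studied. Under a condition strictly weaker than the axioms of
\DJ ur\dj evi\'c's braided quantum groups, and without invertibility
assumptions, they are classified by prebraided Hopf algebras with a factorized
bilinear form. A necessary and sufficient condition for the braid equations is
found. Braided quantum groups correspond to the central forms. An example of
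dimension three, the least possible, shows that the braid equation can fail if
no compatibility between the twisting operator and the coproduct is required.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines when, and why, the twisting operator of a generalized
quantum group satisfies the braid equation.

Let a quantum space $G$ be represented by an algebra $\A$. Before speaking of
a group law one has to say what $G\times G$ is. This is done by an operator
$\sigma$ in $\A\otimes\A$, which tells how functions of the two variables
commute. A group law is then a coassociative homomorphism
$\phi\colon\A\to\A\otimes\A$ with a counit and an antipode. We call such an
object a \emph{twisted quantum group}. Its counit need not be a character, so
$G$ may have no points.

\DJ ur\dj evi\'c \cite{D1} defined \emph{braided quantum groups} by asking, in
addition, that $\sigma$ and the antipode be bijective, and that $\phi$,
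$\sigma$ and $\sigma^{-1}$ obey an octagonal identity. He constructed a second
operator $\tau$, and his main result is that $\sigma$ and $\tau$ satisfy all
eight mixed braid equations. His argument uses a second octagonal identity,
free of $\sigma^{-1}$, which is stated in \cite{D1} without proof. We call a
twisted quantum group \emph{coherent} if it satisfies this second identity.

We first describe all coherent groups, with no bijectivity assumed. They
correspond bijectively to pairs $(H,\psi)$, where $H$ is a Hopf algebra
relative to a possibly non-invertible braiding $\tau$, and $\psi$ is a
bilinear form on $H$ obeying two factorization equations
(Theorem~\ref{thm:str}). Four of the eight braid equations hold in every
coherent group. All eight hold if and only if $\psi$ satisfies three
commutation relations, and there is also an exact criterion for $\sigma$ alone
(Theorem~\ref{thm:braid}).

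The octagonal axiom of \cite{D1} turns out to be equivalent to coherence
together with \emph{centrality} of $\psi$ (Theorem~\ref{thm:central}). This
classifies braided quantum groups, and recovers the main result of \cite{D1}
as a special case. Centrality is much stronger than our criterion. For
example, deforming $SU(3)$ along the right action of its maximal torus gives a
space without points that satisfies all the braid equations, but not the axiom
of \cite{D1}.

The strongest statement one could hope for is that $\sigma$ satisfies the
braid equation in every twisted quantum group. This is false, even when
$\sigma$ and the antipode are bijective and the counit is multiplicative
(Theorem~\ref{thm:counter}). We do not classify the non-coherent groups.

Section 2 contains the definitions, and Section 3 constructs $\tau$. The
classification occupies Section 4, the braid equations Section 5, and the
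counterexample Section 6.

The closest earlier work is \cite{D1}, continued in \cite{D2}. Under the
stronger axioms, \cite{D1} already contains the operator $\tau$, its
pentagonal identities, and a simplified group $G_0$ which is our $H$. Braided
Hopf algebras are due to Majid \cite{M}; we use them in the category-free form
of \cite{T}. That an antipode determines the twisting operator was observed in
\cite{D1} and \cite{S2}, and is the starting point for the Hopf gebras of
Oziewicz \cite{FO}. The passage from $H$ to $\A$ is a one-sided cocycle
deformation, as in \cite{DT}; see \cite{HW} for braided cocycles. For ordinary
Hopf algebras our factorization equations are dual to those of Kulish,
Lyakhovsky and Mudrov \cite{KLM}, who used them to construct twists. Here they
are forced by the axioms.

Appendix A gives two families of examples, which separate our conditions from
one another. Appendix B shows that there is no counterexample of smaller
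dimension.

\section{Definition of Twisted Quantum Groups}

We work over $\C$, although Sections 2--5 are valid over any field. We write
$\A^n=\A^{\otimes n}$ and $\A^0=\C$. For $f\colon\A^p\to\A^q$, the symbol
$f_i$ denotes $f$ applied to the $p$ consecutive tensor factors beginning with
the $i$-th. Thus $\sigma_2=\id\otimes\sigma$ on $\A^3$.

Let $\A$ be an associative algebra with product $m$ and unit $1\neq0$, and
also a coassociative coalgebra with coproduct
$\phi(x)=x^{(1)}\otimes x^{(2)}$ and counit $\e$. Consider linear maps
$\kappa\colon\A\to\A$ and $\sigma\colon\A^2\to\A^2$ such that
\begin{gather}
\sigma m_1=m_2\sigma_1\sigma_2,\qquad \sigma m_2=m_1\sigma_2\sigma_1,
\label{hex}\\
\sigma(1\otimes x)=x\otimes1,\qquad\sigma(x\otimes1)=1\otimes x,\label{unit}\\
\phi m=(m\otimes m)\sigma_2(\phi\otimes\phi),\label{mult}\\
m\kappa_1\phi=m\kappa_2\phi=1\e.\label{ant}
\end{gather}

\begin{defn}
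Such a system $G=(\A,\{\phi,\e,\kappa,\sigma\})$ is a \emph{twisted quantum
group}. It is \emph{coherent} if
\begin{equation}\label{O}
\sigma_1\phi_2\sigma_2\phi_1=\sigma_3\phi_2\sigma_1\phi_2.
\end{equation}
It is a \emph{braided quantum group} if $\kappa$ and $\sigma$ are bijective and
\begin{equation}\label{D}
\sigma_1\phi_2\sigma_1^{-1}\phi_2=\sigma_3\phi_2\sigma_2^{-1}\phi_1.
\end{equation}
\end{defn}

The last notion is that of \cite{D1}, where \eqref{unit} is a consequence of
\eqref{hex} and the bijectivity of $\sigma$.

By \eqref{hex}--\eqref{unit}, the product $(m\otimes m)\sigma_2$ makes $\A^2$
an associative algebra with unit $1\otimes1$, and \eqref{mult} says that
$\phi$ is multiplicative. In this algebra
\begin{equation}\label{gen}
x\otimes1=\phi(x^{(1)})\bigl(1\otimes\kappa(x^{(2)})\bigr).
\end{equation}
Putting $x=1$ and multiplying by $\phi(1)$ on the left, we get
$\phi(1)=1\otimes1$, and hence $\e(1)=1$. From \eqref{mult}--\eqref{ant} we
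obtain the known formula
\begin{equation}\label{formula}
\sigma=(m\otimes m)(\kappa\otimes\phi m\otimes\kappa)(\phi\otimes\phi).
\end{equation}

Reversing the order of all tensor factors preserves the axioms, including
\eqref{O} and \eqref{D}. So every identity that we prove has a valid
\emph{mirror image}.

\section{The Second Twisting Operator}

Let $G$ be a twisted quantum group. The following cancellation rule will
replace the invertibility of $\sigma$.

\begin{lem}\label{lem:cancel}
(i) Let $X$ be a vector space and $M$ a right $\A$-module. A linear map
$F\colon X\otimes\A\to M$ is determined by the map
$F'(x\otimes y)=F(x\otimes y^{(1)})\cdot y^{(2)}$. The mirror statement holds
for left modules.

(ii) Let $p,q\geq1$. A linear map $f\colon\A^p\to\A^q$ is determined by
$f'=\sigma_qf_1\phi_p$. Explicitly,
$f=\e_qm_q\sigma_{q+1}(f'\otimes\kappa)\phi_p$.
\end{lem}
\begin{proof}
By \eqref{ant}, $F(x\otimes y)=F'(x\otimes y^{(1)})\cdot\kappa(y^{(2)})$. For
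(ii) take $M=\A^{q+1}$ with the action $m_q\sigma_{q+1}$, and let $F$ be $f$
with $1$ inserted before the last factor of its values. Then $F'=f'$.
\end{proof}

\begin{lem}\label{lem:auto}
Put $\chi=\e m$. Then
\begin{gather}
\chi_2\sigma_1\phi_2=\e\otimes\id,\label{chi}\\
m_2\sigma_1\phi_2\sigma_2\phi_1=m_2\sigma_3\phi_2\sigma_1\phi_2.\label{weak}
\end{gather}
\end{lem}
\begin{proof}
Identity \eqref{chi} is from \cite{D1}. Applying $\e_2$ to \eqref{mult} gives
$xy=x^{(1)}\,\chi_2\sigma_1\phi_2(x^{(2)}\otimes y)$. Since also
$xy=x^{(1)}\e(x^{(2)})y$, we may cancel $x^{(1)}$ by Lemma~\ref{lem:cancel}.

Let $L$ and $R$ be the two sides of \eqref{weak}, and let $\A$ act on $\A^3$
by multiplication in the outer factors. Using \eqref{mult} twice, we find
\[
\phi_1\phi(xy)=x^{(1)}L(x^{(2)}\otimes y^{(1)})y^{(2)},\qquad
\phi_2\phi(xy)=x^{(1)}R(x^{(2)}\otimes y^{(1)})y^{(2)}.
\]
These are equal by coassociativity. Cancelling on both sides gives $L=R$.
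\end{proof}

\begin{lem}\label{lem:bij}
The antipode is bijective if and only if $N=m_1\sigma_2\phi_1$ is bijective.
In that case $\sigma$ is bijective.
\end{lem}
\begin{proof}
The maps $V=m_1\phi_2$ and $W=m_2\phi_1$ of $\A^2$ have the inverses
$m_1\kappa_2\phi_2$ and $m_2\kappa_2\phi_1$. In the algebra $\A^2$ we have
$N(x\otimes y)=\phi(x)(y\otimes1)$ and $W(x\otimes y)=\phi(x)(1\otimes y)$. So
\eqref{gen} gives $N=W\kappa_2V$, which proves the first claim. It also gives
$\phi(\kappa(x^{(1)}))(x^{(2)}\otimes1)=1\otimes\kappa(x)$. Multiplying by
$y\otimes1$ on the right we get $N\kappa_1W=\sigma\kappa_1$, which proves the
second.
\end{proof}

According to \eqref{weak}, coherence always holds after the two middle factors
are multiplied. This allows us to reduce it to a single pentagonal identity.

\begin{pro}\label{pro:pent}
The group $G$ is coherent if and only if there is a linear map
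$\tau\colon\A^2\to\A^2$ satisfying one of the identities
\begin{align}
\phi_1\sigma&=\sigma_2\tau_1\phi_2,\label{P1}\\
\phi_2\sigma&=\sigma_1\tau_2\phi_1.\label{P2}
\end{align}
Such a map satisfies both identities, and is given by
\begin{equation}\label{tau}
\tau=\e_2m_2\sigma_3(\phi_1\sigma\otimes\kappa)\phi_2.
\end{equation}
\end{pro}
\begin{proof}
Assume \eqref{P1}. Lemma~\ref{lem:cancel}(ii) gives \eqref{tau}. The two sides
of \eqref{O} are
\[
\sigma_1\sigma_3\tau_2(\phi\otimes\phi)
=\sigma_3(\sigma_1\tau_2\phi_1)_1\phi_2
\qquad\text{and}\qquad\sigma_3(\phi_2\sigma)_1\phi_2.
\]
By \eqref{weak} they agree after applying $m_2$. Cancelling in the right
module $\A^3$ with action $m_2\sigma_3$, we obtain \eqref{P2}, and therefore
\eqref{O}. The mirror argument starts from \eqref{P2}.

Conversely, assume \eqref{O}. On $\A^4$ consider the actions
$x\cdot w=m_2\sigma_1(x\otimes w)$ and $w\cdot y=m_3\sigma_4(w\otimes y)$. The
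first changes only the first two factors and the second only the last two, so
they commute. Let $E$ be $\phi_1\sigma$ with $1$ inserted in the second place,
and let $F$ be $\phi_2\sigma$ with $1$ inserted in the third place. Then
\eqref{O} reads
$x^{(1)}\cdot E(x^{(2)}\otimes y)=F(x\otimes y^{(1)})\cdot y^{(2)}$. Hence
\[
E(x\otimes y^{(1)})\cdot\kappa(y^{(2)})
=\kappa(x^{(1)})\cdot F(x^{(2)}\otimes y).
\]
The left side lies in $\A\otimes1\otimes\A\otimes\A$ and the right side in
$\A\otimes\A\otimes1\otimes\A$. Their common value $T(x\otimes y)$ therefore
lies in $\A\otimes1\otimes1\otimes\A$. Deleting the two units defines $\tau$,
and $E(x\otimes y)=T(x\otimes y^{(1)})\cdot y^{(2)}$ becomes \eqref{P1}.
\end{proof}

If $\sigma$ is bijective then \eqref{P1} gives
$\tau=\e_3\sigma_2^{-1}\phi_1\sigma$, which is the definition used in
\cite{D1}.

For any operator $\tau$ in $\A^2$, let
$\tau^{p,q}\colon\A^p\otimes\A^q\to\A^q\otimes\A^p$ be the usual composition
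of $pq$ copies of $\tau$. For instance $\tau^{2,1}=\tau_1\tau_2$ and
$\tau^{1,2}=\tau_2\tau_1$, while $\tau^{p,0}$ and $\tau^{0,q}$ are identities.
We call $f\colon\A^p\to\A^q$ \emph{natural} if
\[
\tau^{q,1}(f\otimes\id)=(\id\otimes f)\tau^{p,1},\qquad
\tau^{1,q}(\id\otimes f)=(f\otimes\id)\tau^{1,p}.
\]
Compositions and tensor products of natural maps are natural. Naturality of
$\tau$ itself is the braid equation for $\tau$.

\begin{pro}\label{pro:nat}
In a coherent group the maps $m$, $1$, $\phi$, $\e$, $\kappa$, $\sigma$ and
$\tau$ are natural.
\end{pro}
\begin{proof}
Using \eqref{P1}, \eqref{hex}, \eqref{unit} and coassociativity, we compute
\begin{align*}
\sigma_2(\tau m_1)_1\phi_3&=\phi_1\sigma m_1=m_3\phi_1\sigma_1\sigma_2
=m_3\sigma_2\sigma_3\tau_1\tau_2\phi_3=\sigma_2(m_2\tau_1\tau_2)_1\phi_3,\\
\sigma_3(\phi_1\tau)_1\phi_2&=\phi_1\phi_1\sigma=\phi_2\phi_1\sigma
=\phi_2\sigma_2\tau_1\phi_2=\sigma_3(\tau_2\tau_1\phi_2)_1\phi_2,\\
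\sigma(\e_1\tau)_1\phi_2&=\e_1\phi_1\sigma=\sigma
=\sigma(\id\otimes\e)_1\phi_2,\\
\sigma_2\tau_1(1\otimes\phi(y))&=\phi(y)\otimes1
=\sigma_2(y^{(1)}\otimes1\otimes y^{(2)}).
\end{align*}
Lemma~\ref{lem:cancel}(ii) now gives
\[
\tau m_1=m_2\tau_1\tau_2,\quad\phi_1\tau=\tau_2\tau_1\phi_2,\quad
\e_1\tau=\id\otimes\e,\quad\tau(1\otimes y)=y\otimes1.
\]
Together with their mirror images, these say that $m$, $\phi$, $\e$ and $1$
are natural.

In particular $m_2\tau_1$ makes $\A^2$ a left module. Both maps
\[
m_2\tau_1(\tau\kappa_1)_2\phi_1=\tau m_1\kappa_2\phi_1,\qquad
m_2\tau_1(\kappa_2\tau)_2\phi_1=m_2\kappa_3\phi_2\tau
\]
send $x\otimes y$ to $\e(x)y\otimes1$. By cancellation
$\tau\kappa_1=\kappa_2\tau$. With the mirror identity, this shows that
$\kappa$ is natural. Finally, $\sigma$ is natural by \eqref{formula}, and
$\tau$ by \eqref{tau}.
\end{proof}

\section{The Structure of Coherent Groups}

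We begin with a convolution notation. Let $\A$ be any coalgebra with an
operator $\tau$ for which $\phi$, $\e$ and $\tau$ are natural. Then $\A^2$ and
$\A^3$ carry the usual braided tensor product coalgebra structures, with
coproducts
\[
\Phi=\tau_2(\phi\otimes\phi)\qquad\text{and}\qquad
\Phi=\tau_3\tau_2\tau_4(\phi\otimes\phi\otimes\phi).
\]
For each splitting $\A^n=\A^i\otimes\A^j$ we have
$\Phi=(\id\otimes\tau^{i,j}\otimes\id)(\Phi\otimes\Phi)$. Tensor products of
natural coalgebra maps are coalgebra maps. These standard facts use only
naturality, and not the inverse of $\tau$.

For $f\colon\A^n\to\A^p$ and $g\colon\A^n\to\A^q$ put
\[
f*g=(f\otimes g)\Phi\colon\A^n\to\A^{p+q}.
\]
Note that the values are tensored, and not multiplied. The product $*$ is
associative, and its unit is the counit $e$ of $\A^n$. Composition will bind
more tightly than $*$. Maps with values in $\C$ are called \emph{forms};
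powers and inverses of forms, and the word ``commute'', refer to $*$. We shall
constantly use three rules.
\begin{itemize}
\item[(R1)] $(h\otimes k)(f*g)=hf*kg$. In particular, for a form $p$ we have
$h(f*p)=hf*p$ and $h(p*f)=p*hf$.
\item[(R2)] $(f*g)\pi=f\pi*g\pi$ for every coalgebra map $\pi$.
\item[(R3)] Let $f=f'\otimes e$ and $g=e\otimes g'$ on $\A^i\otimes\A^j$, with
$f'$ and $g'$ natural. Then $f*g=f'\otimes g'$ and
$g*f=(g'\otimes f')\tau^{i,j}=\tau^{p,q}(f*g)$. So $f$ and $g$ commute if one
of them is a form.
\end{itemize}

Let $a=\id\otimes\e$ and $b=\e\otimes\id$ be the projections of $\A^2$ onto
$\A$. The three projections of $\A^3$ are likewise denoted by $a,b,c$. They
are all coalgebra maps, so that $\phi a=a*a$, and so on. On $\A^2$ we have
\[
\id=a*b,\quad\tau=b*a,\quad\phi_1=a*a*b,\quad\phi_2=a*b*b,
\]
and on $\A^3$ we have $\id=a*b*c$. A map $f$ on $\A^2$ gives three maps on
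$\A^3$,
\[
f_{ab}=f\e_3=f(a*b),\quad f_{ac}=f\e_2=f(a*c),\quad f_{bc}=f\e_1=f(b*c).
\]
By (R2) these substitutions preserve $*$. By (R3), if $p$ is a natural form
then $p_{ab}$ commutes with $c$, and $p_{bc}$ commutes with $a$. No such rule
is available for $p_{ac}$ and $b$.

To each natural form $p$ on $\A^2$ we attach the operator
\[
\sigma^p=b*p*a\colon\A^2\to\A^2.
\]
Thus $\sigma^e=\tau$. For natural forms $p,q,r$ the rules give
\begin{align}
\sigma^q_2\sigma^p_1&=\sigma^q_2(b*p_{ab}*a*c)=b*c*p_{ab}*q_{ac}*a,
\label{two1}\\
\sigma^q_1\sigma^r_2&=\sigma^q_1(a*c*r_{bc}*b)=c*q_{ac}*r_{bc}*a*b.
\label{two2}
\end{align}

\begin{pro}\label{pro:psi}
Let $G$ be coherent and put $\psi=(\e\otimes\e)\sigma$. Then
$\sigma=\sigma^\psi$, the forms $\psi$ and $\chi=\e m$ are mutually inverse,
and $\mu=m*\psi$ is a coalgebra map $\A^2\to\A$.
\end{pro}
\begin{proof}
We have $\tau_1\phi_2=b*a*b$ and $\tau_2\phi_1=a*b*a$. Applying
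$\id\otimes\e\otimes\e$ to \eqref{P1} gives $\e_2\sigma=b*\psi$. Applying
$\e_2$ to \eqref{P2} then gives $\sigma=\e_2\sigma*a=b*\psi*a$. Consequently
\begin{equation}\label{mpsim}
(m\otimes m)\sigma_2(\phi\otimes\phi)=(m\otimes m)(a*b*\psi*a*b)=m*\psi*m.
\end{equation}
So $\phi m=m*\psi*m$, and applying $\e_1$ we get $p*m=0$ for the form
$p=\chi*\psi-e$. But $p*m=m(p*a)_1\phi_2$, so Lemma~\ref{lem:cancel}(i) gives
$p*a=0$. Applying $\e$, we get $p=0$. The mirror argument gives $\psi*\chi=e$.
Finally, $\phi\mu=m*\psi*m*\psi=\mu*\mu$ and $\e\mu=\chi*\psi=e$.
\end{proof}

\begin{defn}
A \emph{prebraided Hopf algebra} $H$ is a coalgebra $(\A,\phi,\e)$ with an
associative unital product $\mu$ and an operator $\tau$ in $\A^2$, such that
$\mu,1,\phi,\e,\tau$ are natural, $\mu$ and $1$ are coalgebra maps, and an
antipode $S$ exists. A \emph{factorized form} on $H$ is a natural form $\psi$
on $\A^2$ with a natural inverse, such that
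$\psi(1\otimes x)=\psi(x\otimes1)=\e(x)$ and
\begin{equation}\label{F}
\psi\mu_1=\psi_{ac}*\psi_{bc},\qquad
\psi_{bc}*\psi\mu_2*\psi_{bc}^{-1}=\psi_{ab}*\psi_{ac}.
\end{equation}
\end{defn}

Such an $H$ is itself a twisted quantum group, with twisting operator $\tau$.
If $S$ is bijective then so is $\tau$, by Lemma~\ref{lem:bij}, and $H$ is a
braided Hopf algebra in the usual sense.

\begin{thm}\label{thm:str}
The formulas
\[
m=\mu*\psi^{-1},\qquad\sigma=b*\psi*a
\]
give a bijection from the pairs $(H,\psi)$, consisting of a prebraided Hopf
algebra and a factorized form, onto the coherent twisted quantum groups. The
coalgebra, the unit and the operator $\tau$ are the same on both sides. The
antipode $\kappa$ is bijective if and only if $S$ is.
\end{thm}
\begin{proof}
Either kind of object provides the following data: a coalgebra with $\phi$,
$\e$, $\tau$ natural; a natural group-like element $1$; mutually inverse
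natural forms $\psi,\chi$ with $\psi(1\otimes x)=\psi(x\otimes1)=\e(x)$; a
natural coalgebra map $\mu$; and the maps $m=\mu*\chi$ and
$\sigma=\sigma^\psi$. For a coherent group this follows from
Propositions~\ref{pro:nat} and~\ref{pro:psi} and from \eqref{unit}. We show
that for such data the two sets of axioms are equivalent.

Some axioms are automatic. We have $\phi m=\mu*\mu*\chi=m*\psi*m$, which is
\eqref{mult} by the computation \eqref{mpsim}. Also
$\phi_1\sigma=b*b*\psi*a=\sigma_2(b*a*b)$, which is \eqref{P1}. The maps
$x\mapsto1\otimes x$ and $x\mapsto x\otimes1$ are coalgebra maps, and they
pull $\psi$ and $\chi$ back to $\e$. So by (R2), \eqref{unit} holds, and $1$
is a unit for $m$ exactly when it is a unit for $\mu$.

Next, on $\A^3$ we have
\begin{equation}\label{m12}
m_1=\mu_{ab}*\chi_{ab}*c=\mu_1*\chi_{ab},\qquad
m_2=a*\mu_{bc}*\chi_{bc}=\mu_2*\chi_{bc}.
\end{equation}
Let $p$ be any natural form. Since $\mu_1$ and $\mu_2$ are coalgebra maps,
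\eqref{m12} and \eqref{two1}--\eqref{two2} give
\begin{align*}
\sigma^pm_1&=c*p\mu_1*m_{ab},&
m_2\sigma^p_1\sigma^p_2&=c*p_{ac}*p_{bc}*m_{ab},\\
\sigma^pm_2&=m_{bc}*\psi_{bc}*p\mu_2*\chi_{bc}*a,&
m_1\sigma^p_2\sigma^p_1&=m_{bc}*p_{ab}*p_{ac}*a.
\end{align*}
Applying $\e\otimes\e$ and using that $\e m=\chi$ is invertible, we see that
$\sigma^p$ satisfies \eqref{hex} if and only if
\begin{equation}\label{Fp}
p\mu_1=p_{ac}*p_{bc},\qquad\psi_{bc}*p\mu_2*\chi_{bc}=p_{ab}*p_{ac}.
\end{equation}
Taking $p=\psi$ shows that \eqref{hex} is equivalent to \eqref{F}.

Assume these conditions. By \eqref{m12},
\[
mm_1=\mu\mu_1*(\psi_{ab}*\psi\mu_1)^{-1},\qquad
mm_2=\mu\mu_2*(\psi_{bc}*\psi\mu_2)^{-1}.
\]
By \eqref{F}, both brackets equal $\psi_{ab}*\psi_{ac}*\psi_{bc}$. Hence $m$
is associative if and only if $\mu$ is.

For any algebra and coalgebra structure on $\A$, the map
$f\mapsto m_2f_2\phi_1$ identifies the ordinary convolution algebra
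$\mathrm{End}(\A)$ with the algebra of left colinear, right linear
endomorphisms of $\A^2$. So an antipode exists if and only if $m_2\phi_1$ is
bijective. Now
\[
\mu_2\phi_1=a*\mu=a*m*\psi=m_2\phi_1(\id*\psi),
\]
and the operator $\id*\psi$ in $\A^2$ has the inverse $\id*\chi$. Thus
$\kappa$ exists if and only if $S$ does. (For ordinary bialgebras, compare
\cite{S1}.)

The two constructions are mutually inverse, because $\tau$ is determined by
\eqref{P1}, $\psi=(\e\otimes\e)\sigma$ and $\mu=m*\psi$. Finally,
$m_1\sigma_2\phi_1=m*\psi*a=\mu*a=\mu_1\tau_2\phi_1$. So $G$ and $H$ have the
same map $N$, and the last claim follows from Lemma~\ref{lem:bij}.
\end{proof}

\section{Braid Equations}

For operators $\alpha,\beta,\gamma$ in $\A^2$, let $B(\alpha,\beta,\gamma)$
denote the equation
\[
\alpha_1\beta_2\gamma_1=\gamma_2\beta_1\alpha_2.
\]
The eight equations of \cite[Proposition 8]{D1} are those with
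$\alpha,\beta,\gamma\in\{\sigma,\tau\}$.

\begin{lem}\label{lem:B}
Let $p,q,r$ be natural forms on $\A^2$. Then $B(\sigma^r,\sigma^q,\sigma^p)$
holds if and only if $q_{ac}$ commutes with $r_{bc}*b*p_{ab}$.
\end{lem}
\begin{proof}
From \eqref{two1}--\eqref{two2} we obtain
\begin{align*}
\sigma^r_1\sigma^q_2\sigma^p_1&=c*(r_{bc}*b*p_{ab})*q_{ac}*a,\\
\sigma^p_2\sigma^q_1\sigma^r_2&=c*q_{ac}*(r_{bc}*b*p_{ab})*a.
\end{align*}
So the condition is sufficient. Applying $\e\otimes\id\otimes\e$ shows that it
is necessary.
\end{proof}

\begin{thm}\label{thm:braid}
Let $G$ be a coherent twisted quantum group.

(i) The four equations $B(\alpha,\tau,\gamma)$ with
$\alpha,\gamma\in\{\sigma,\tau\}$ hold.

(ii) The operator $\sigma$ satisfies the braid equation if and only if
$\psi_{ac}$ commutes with $\psi_{bc}*b*\psi_{ab}$.

(iii) All eight equations hold if and only if $B(\tau,\sigma,\sigma)$ and
$B(\sigma,\sigma,\tau)$ hold, and this happens if and only if
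\begin{equation}\label{comm}
\psi_{ac}\text{ commutes with each of }\ \psi_{ab},\ b,\ \psi_{bc}.
\end{equation}
In that case each of the operators $b*\psi^n*a$, $n\in\mathbb{Z}$, satisfies
\eqref{hex}, and $B(\alpha,\beta,\gamma)$ holds for any three of them.
\end{thm}
\begin{proof}
Statement (i) is Lemma~\ref{lem:B} with $q=e$, and (ii) is the case
$p=q=r=\psi$.

Equation $B(\tau,\sigma,\sigma)$ says that $\psi_{ac}$ commutes with
$b*\psi_{ab}$. Applying $\e$, we see that it commutes with $\psi_{ab}$. As
$\psi_{ab}$ is invertible, it commutes with $b$ too. In the same way
$B(\sigma,\sigma,\tau)$ implies that it commutes with $\psi_{bc}$.

Conversely, assume \eqref{comm}. Then the condition of Lemma~\ref{lem:B} holds
whenever $p,q,r$ are integer powers of $\psi$. Raising \eqref{F} to the $n$-th
power gives \eqref{Fp} for $p=\psi^n$, and hence \eqref{hex} for
$b*\psi^n*a$.
\end{proof}

We now locate the groups of \cite{D1} among the coherent ones. Let us call
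$\psi$ \emph{central} if it commutes with $a$ and with $b$. When $\tau$ is the
transposition, this means that all the functionals $\psi(x\otimes\cdot)$ and
$\psi(\cdot\otimes x)$ are central in the dual algebra of $\A$.

\begin{thm}\label{thm:central}
Let $G$ be a twisted quantum group.

(i) If $\sigma$ is bijective, then \eqref{D} holds if and only if $G$ is
coherent and $\psi$ is central.

(ii) If $G$ is coherent and $\psi$ is central, then \eqref{comm} holds, and
with it all eight braid equations. No bijectivity is needed here.
\end{thm}
\begin{proof}
(i) Consider the operators $P=(\e_1\sigma)_1\phi_2$ and
$Q=(\e_2\sigma)_2\phi_1$ in $\A^2$. By coassociativity,
$\phi_2P=P_1\phi_2$ and $\phi_1Q=Q_2\phi_1$. Assume \eqref{D}. Applying $\e_4$
to it and composing with $\sigma$ on the right, we get
\begin{equation}\label{Q}
\sigma_1\phi_2=Q_2\sigma_2^{-1}\phi_1\sigma.
\end{equation}
Applying $\e_1$ to \eqref{Q} gives $P=Q$. Therefore
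$(\phi\otimes\phi)Q=Q_2(\phi\otimes\phi)$. Also $\chi Q=\chi P=\e\otimes\e$,
by \eqref{chi}. So the operator $K=\chi_2(\phi\otimes\phi)$ satisfies
$KQ=\id$, and \eqref{Q} yields
\[
\phi_1\sigma=\sigma_2T,\qquad\text{where }T=K_2\sigma_1\phi_2.
\]
Since $\phi_2K=K_1\phi_2$, we have $\phi_3T=T_1\phi_2$, and hence
$T=(\e_3T)_1\phi_2$. Thus \eqref{P1} holds with $\tau=\e_3T$, and $G$ is
coherent. By Proposition~\ref{pro:psi}, the equality $P=Q$ now reads
$\psi*a*b=a*b*\psi$. Applying $\e_2$ and $\e_1$ shows that $\psi$ is central.

Conversely, let $G$ be coherent with $\psi$ central. Then
$\sigma=b*a*\psi=\tau(\id*\psi)$, so $\tau$ is bijective. Further,
\[
\tau_2\sigma_1\phi_2=\tau_2(b*\psi*a*b)=b*\psi*b*a=b*b*\psi*a=\phi_1\sigma.
\]
This identity and its mirror image give
$\sigma_1\phi_2\sigma^{-1}=\tau_2^{-1}\phi_1$ and
$\sigma_2\phi_1\sigma^{-1}=\tau_1^{-1}\phi_2$. So both sides of \eqref{D} are
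equal to $\tau_2^{-1}(\phi\otimes\phi)$.

(ii) By centrality, $\psi_{ac}$ commutes with $a$ and $c$. By centrality and
(R3), $\psi_{bc}$ commutes with $a$, $b$ and $c$. It therefore commutes with
$\id=a*b*c$, and by (R1) with every map on $\A^3$. Composing $\psi*a=a*\psi$
with $\mu_1$ and using \eqref{F}, we find that $\psi_{ac}*\psi_{bc}$ commutes
with $\mu_{ab}$. Hence so does $\psi_{ac}$, that is,
\[
\mu(a*\psi_{ac}*b)=\mu(a*b*\psi_{ac}).
\]
The linear maps $\A^3\to\A$ form an associative algebra under the product
$\mu(f*g)$, in which $a$ has the inverse $Sa$. Cancelling $a$, we obtain
$\psi_{ac}*b=b*\psi_{ac}$. So $\psi_{ac}$ also commutes with every map on
$\A^3$.
\end{proof}

\begin{cor}\label{cor:class}
Braided quantum groups in the sense of \cite{D1} correspond bijectively to
pairs $(H,\psi)$, where $H$ is a braided Hopf algebra with bijective antipode
and $\psi$ is a central factorized form. For central forms, \eqref{F} says
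that $\psi$ is a bicharacter:
\[
\psi\mu_1=\psi_{ac}*\psi_{bc},\qquad\psi\mu_2=\psi_{ab}*\psi_{ac}.
\]
If $\psi$ is non-degenerate then $\tau^2=\id$.
\end{cor}
\begin{proof}
The correspondence follows from Theorems~\ref{thm:str} and~\ref{thm:central}
and Lemma~\ref{lem:bij}. The conjugation in \eqref{F} disappears because
$\psi_{bc}$ commutes with everything. The relation $\psi_{ac}*b=b*\psi_{ac}$
reads $\psi_1\tau_2=\psi_2\tau_1$. By naturality
$\psi_1\tau_2^2=\psi_2\tau_1\tau_2=\psi_1$, which gives the last claim.
\end{proof}

\section{A Counterexample}

By \eqref{weak}, part of the coherence identity is automatic. Nevertheless,
axioms \eqref{hex}--\eqref{ant} do not imply the braid equation. Let $\omega$
be a primitive cube root of unity and put $\theta=1+2\omega$. Let
$\A=\C[x]/(x^3)$ and $u=x^2$. For $0\leq i,j\leq2$ define
\[
\sigma(x^i\otimes x^j)=\omega^{ij}x^j\otimes x^i\quad
\text{if }(i,j)\neq(1,1),\qquad
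\sigma(x\otimes x)=\omega\,x\otimes x+\theta\,u\otimes u.
\]
Put $\phi(1)=1\otimes1$, $\e(1)=1$, $\e(x)=\e(u)=0$, $\kappa(1)=1$, and
\begin{align*}
\phi(x)&=x\otimes1+1\otimes x+u\otimes x+x\otimes u,&\kappa(x)&=-x,\\
\phi(u)&=u\otimes1+1\otimes u+(1+\omega)\,x\otimes x+u\otimes u,&
\kappa(u)&=\omega u.
\end{align*}

\begin{thm}\label{thm:counter}
These formulas define a twisted quantum group in which $\sigma$ and $\kappa$
are bijective and $\e$ is multiplicative. The operator $\sigma$ does not
satisfy the braid equation.
\end{thm}
\begin{proof}
Bijectivity, multiplicativity of $\e$, the counit law and \eqref{unit} are
clear. We check $\sigma m_2=m_1\sigma_2\sigma_1$ on
$x^i\otimes x^j\otimes x^k$. By \eqref{unit} we may assume $i,j,k\geq1$. The
identity would hold if $\theta$ were $0$. The left side does not involve
$\theta$, because $j+k\geq2$. In each term of $\sigma_2\sigma_1$ involving
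$\theta$, one of the first two factors is $u$ and the other is divisible by
$x$, so $m_1$ kills it. The other half of \eqref{hex} is the mirror image.

Thus $\A^2$ is an algebra generated by $X=x\otimes1$ and $Y=1\otimes x$, with
\[
X^3=Y^3=0,\qquad YX=\omega XY+\theta X^2Y^2.
\]
Reordering never shortens a word, so all words of length at least five vanish.
In words of length three or four we may therefore use $YX=\omega XY$. For
$Z=\phi(x)=X+Y+X^2Y+XY^2$ this gives
\begin{align*}
Z^2&=X^2+Y^2+(1+\omega)XY+(\theta+2+2\omega^2)X^2Y^2=\phi(u),\\
Z^3&=(X+Y)^3=(1+\omega+\omega^2)(X^2Y+XY^2)=0.
\end{align*}
Hence \eqref{mult} holds.

For coassociativity, choose $s$ with $s^2=1+\omega$. The formulas for $\phi$
show that $g_\pm=1\pm sx+u$ satisfy $\phi(g_\pm)=g_\pm\otimes g_\pm$. So
$1,g_+,g_-$ is a basis of group-like elements. Both $m\kappa_1\phi$ and
$m\kappa_2\phi$ send $x$ to $-x+x=0$ and $u$ to $\omega u+u-(1+\omega)u=0$,
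which proves \eqref{ant}.

Finally, on $w=x\otimes x\otimes x$ we find
\begin{align*}
\sigma_1\sigma_2\sigma_1(w)&=w+\theta(\omega^2\,u\otimes u\otimes x
+u\otimes x\otimes u+\omega\,x\otimes u\otimes u),\\
\sigma_2\sigma_1\sigma_2(w)&=w+\theta(\omega\,u\otimes u\otimes x
+u\otimes x\otimes u+\omega^2\,x\otimes u\otimes u).
\end{align*}
The difference is $3(u\otimes u\otimes x-x\otimes u\otimes u)\neq0$.
\end{proof}

\appendix
\section{Two Families of Coherent Groups}

In both families $H$ is an ordinary Hopf algebra with bijective antipode. So
$\tau$ is the transposition and all linear maps are natural. By
Theorem~\ref{thm:str} and Lemma~\ref{lem:bij}, $\kappa$ and $\sigma$ are
bijective.

Let $H$ be the Hopf algebra of representative functions on a compact Lie group
$\Gamma$, and let $\Lambda$ be the character group of a torus in $\Gamma$.
Then $H$ is the direct sum of the spaces $H_{\lambda\rho}$ of functions with
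$x(sgt)=\lambda(s)x(g)\rho(t)$ for $s,t$ in the torus. The counit vanishes on
$H_{\lambda\rho}$ unless $\lambda=\rho$. Given a bicharacter $\beta$ of
$\Lambda$, put
\[
\psi(x\otimes y)=\beta(\lambda,\lambda')\e(x)\e(y)\qquad
(x\in H_{\lambda\rho},\ y\in H_{\lambda'\rho'}).
\]
This is the pull-back of $\beta$ under the restriction map $H\to\C\Lambda$.
Equations \eqref{F} hold on $\C\Lambda$, and hence on $H$. The resulting
coherent group has
\[
m(x\otimes y)=\beta(\rho,\rho')^{-1}xy,\qquad
\sigma(x\otimes y)=\beta(\lambda,\rho')\,y\otimes x.
\]
For unitary $\beta$ the algebra is the polynomial version of Rieffel's
deformation \cite{R} along the right action of the torus.

\begin{pro}
These groups satisfy all eight braid equations. If $\beta$ is not symmetric,
the algebra $(\A,m)$ has no characters. If $\beta$ is non-degenerate and the
torus is not central in $\Gamma$, then \eqref{D} fails.
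\end{pro}
\begin{proof}
The forms $\psi_{ab},\psi_{ac},\psi_{bc}$ are pulled back from a cocommutative
coalgebra, so they commute. Since $\tau$ is the transposition, $\psi_{ac}$
commutes with $b$. Thus \eqref{comm} holds.

Let $\xi$ be a character of $(\A,m)$. For each $\rho$ there is an
$x\in H_{\rho\rho}$ with $\e(x)=1$, and the elements $x^{(2)}$ may be taken of
right weight $\rho$. Since $m(\kappa(x^{(1)})\otimes x^{(2)})=1$, the
character $\xi$ is non-zero on some element of right weight $\rho$. Applying
$\xi$ to $\beta(\rho,\rho')m(x\otimes y)=\beta(\rho',\rho)m(y\otimes x)$ for
such elements shows that $\beta$ is symmetric.

Finally, $(\psi*a)(x\otimes y)=\beta(\lambda,\lambda')\e(y)x$, while
$(a*\psi)(x\otimes y)=\beta(\rho,\lambda')\e(y)x$. If the torus is not
central, then $H_{\lambda\rho}\neq0$ for some $\lambda\neq\rho$. For
non-degenerate $\beta$ it follows that $\psi$ is not central, and
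Theorem~\ref{thm:central} applies.
\end{proof}

All three conclusions hold for a maximal torus of $SU(3)$, with
$\Lambda=\mathbb{Z}^2$ and
$\beta(\lambda,\lambda')=\exp\bigl(2\pi it\det(\lambda,\lambda')\bigr)$, where
$t$ is irrational. So Theorem~\ref{thm:braid} covers strictly more groups than
\cite{D1}, even when all maps are bijective.

For the second family let $\Gamma$ be a finite group, and let
$H=\C^\Gamma\otimes\C\Gamma$ be the tensor product of its function algebra and
its group algebra. For $f,f'\in\C^\Gamma$ and $g,g'\in\Gamma$ put
\[
\psi\bigl((f\otimes g)\otimes(f'\otimes g')\bigr)=f(g')f'(1).
\]

\begin{pro}
This form is factorized. If $\Gamma$ is not abelian, the operator $\sigma$ of
the corresponding coherent group does not satisfy the braid equation.
\end{pro}
\begin{proof}
The normalization is clear, and the inverse form is $f(g'^{-1})f'(1)$. We
evaluate on $(f\otimes g)\otimes(f'\otimes g')\otimes(f''\otimes g'')$ and
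omit the common factor $f'(g'')f''(1)$. Both $\psi\mu_1$ and
$\psi_{ac}*\psi_{bc}$ give $f(g'')$. Both $\psi_{bc}*\psi\mu_2$ and
$\psi_{ab}*\psi_{ac}*\psi_{bc}$ give $f(g'g'')$. This proves \eqref{F}.

On the other hand, $\psi_{bc}*\psi_{ab}*\psi_{ac}$ gives $f(g'g'')$, while
$\psi_{ac}*\psi_{bc}*\psi_{ab}$ gives $f(g''g')$. If $\sigma$ satisfied the
braid equation, applying $\e$ to the criterion in
Theorem~\ref{thm:braid}(ii) would make these two forms equal.
\end{proof}

\section{The Two-Dimensional Case}

\begin{pro}
In a twisted quantum group of dimension at most two, $\sigma$ satisfies the
braid equation.
\end{pro}
\begin{proof}
By \eqref{unit}, the braid equation holds on every product tensor having $1$
as a factor. So we may assume $\dim\A=2$, and it is enough to check the
equation on $y\otimes y\otimes y$ for one $y\notin\C1$.

Choose a basis $1,x$ with $x^2\in\C1$. In dimension two, $\A$ is commutative
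and cocommutative. By \eqref{formula}, $\sigma$ is then equal to its mirror
image, so
\[
\sigma(x\otimes x)=s\,x\otimes x+t(x\otimes1+1\otimes x)+v\,1\otimes1.
\]
Evaluate $\sigma m_2=m_1\sigma_2\sigma_1$ on $x\otimes x\otimes x$. The
coefficients of $x\otimes x$ and $x\otimes1$ give $2st=0$ and $(s+1)v+t^2=0$.

If $s=0$, then $\sigma(y\otimes y)=0$ for $y=x-t1$. If $t=v=0$, then
$\sigma(x\otimes x)=s\,x\otimes x$. The braid equation is immediate in both
cases. In the remaining case $t=0$ and $s=-1$, and both sides send
$x\otimes x\otimes x$ to
\[
-x\otimes x\otimes x
+v(x\otimes1\otimes1-1\otimes x\otimes1+1\otimes1\otimes x).\qedhere
\]
\end{proof}

\begin{thebibliography}{KLM}
\bibitem[D1]{D1} M. \DJ ur\dj evi\'c, \emph{On braided quantum groups},
arXiv:q-alg/9412003.
\bibitem[D2]{D2} M. \DJ ur\dj evi\'c, \emph{First-order differential calculi
over multi-braided quantum groups}, arXiv:q-alg/9605006.
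\bibitem[DT]{DT} Y. Doi and M. Takeuchi, \emph{Cleft comodule algebras for a
bialgebra}, Comm. Algebra \textbf{14} (1986), 801--817.
\bibitem[FO]{FO} B. Fauser and Z. Oziewicz, \emph{Clifford Hopf gebra for
two-dimensional space}, arXiv:math/0011263.
\bibitem[HW]{HW} I. Heckenberger and K. Wolf, \emph{Two-cocycles and cleft
extensions in left braided categories}, arXiv:1906.05109.
\bibitem[KLM]{KLM} P. P. Kulish, V. D. Lyakhovsky and A. I. Mudrov,
\emph{Extended jordanian twists for Lie algebras}, arXiv:math/9806014.
\bibitem[M]{M} S. Majid, \emph{Algebras and Hopf algebras in braided
categories}, in: Advances in Hopf Algebras, Marcel Dekker, 1994, 55--105.
\bibitem[R]{R} M. A. Rieffel, \emph{Deformation quantization for actions of
$\mathbb{R}^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~506.
\bibitem[S1]{S1} P. Schauenburg, \emph{A bialgebra that admits a Hopf-Galois
extension is a Hopf algebra}, Proc. Amer. Math. Soc. \textbf{125} (1997),
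83--85.
\bibitem[S2]{S2} P. Schauenburg, \emph{On the braiding on a Hopf algebra in a
braided category}, New York J. Math. \textbf{4} (1998), 259--263.
\bibitem[T]{T} M. Takeuchi, \emph{Survey of braided Hopf algebras}, Contemp.
Math. \textbf{267} (2000), 301--323.
\end{thebibliography}
\end{document}
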